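# A geometric obstruction of quasi-alternating links

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a quasi-alternating knot of prime determinant $p$ bounds a surface whose complement is a handlebody and whose first Betti number is at most $(p^2-1)/4+\log_2 p$. Its crosscap number, its tunnel number, the rank of its group and the Heegaard genus of its branched double cover are therefore bounded in terms of the determinant alone. A similar bound holds for every link having a quasi-alternating crossing whose smoothings have coprime determinants. Such bounds are predicted by Greene's finiteness conjecture, which we do not settle.

## 1. Introduction

Ozsváth and Szabó [OS] isolated the following class of links while computing the Floer homology of branched double covers.

**Definition 1.1.** The set $\mathcal Q$ of *quasi-alternating* links is the smallest set of links with these two properties.

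- It contains the unknot.
- Suppose that the two smoothings $L_0$ and $L_\infty$ of a crossing in some diagram of $L$ lie in $\mathcal Q$, and that $\det L=\det L_0+\det L_\infty$. Then $L\in\mathcal Q$, and the crossing is called quasi-alternating.

A central question is whether the determinant controls the complexity of these links, as it does for alternating links. Greene [G, Conjecture 3.1] conjectured that only finitely many links in $\mathcal Q$ have a given determinant. Qazaqzeh, Qublan and Jaradat [QQJ] conjectured the stronger inequality $c(L)\le\det L$ for the crossing number. The main evidence is as follows.

1. Qazaqzeh and Chbili [QC] introduced the criterion $\deg Q_L<\det L$ for the Brandt–Lickorish–Millett polynomial, and Teragaito [T] refined it.
2. Only finitely many Jones polynomials occur for each determinant [Q]. See [QAC] for their breadth.
3. The correction terms of the branched double cover $\Sigma(L)$ are bounded in terms of the determinant [GW].
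4. The links in $\mathcal Q$ of determinant at most 7 are classified [LS].

The invariants in the first three items estimate the complexity of a link from below. The conjectures ask for an estimate from above. The difficulty is that Definition 1.1 allows a new diagram at every step, so the band joining $L_0$ to $L_\infty$ could be arbitrarily complicated even when both links are simple.

We give an upper estimate in terms of spanning surfaces. A compact connected surface $S\subset S^3$ with boundary $L$, orientable or not, is *free* if its exterior is a handlebody. Let $\beta(L)$ be the least first Betti number of such a surface. The two checkerboard surfaces of a connected diagram are free, and their Betti numbers add up to the number of crossings. Hence $\beta(L)\le c(L)/2$ for a non-split link, and both conjectures predict that the determinant bounds $\beta$ on $\mathcal Q$.

**Theorem 1.2.** *If $L$ is a quasi-alternating knot whose determinant is a prime $p$, then*
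$$\beta(L)\le \frac{p^2-1}{4}+\log_2 p .$$

No assumption is made on the diagrams which show that $L$ is quasi-alternating. The theorem follows from a statement about a single crossing.

**Theorem 1.3.** *Let $L$ have a quasi-alternating crossing whose smoothings have coprime determinants $a$ and $b$. Let $L'$ be a link of nonzero determinant obtained by replacing this crossing with any rational tangle; for example, $L'$ may be $L$, $L_0$ or $L_\infty$. Then*
$$\beta(L')\le 2\left\lceil \frac{ab}{2}\right\rceil+\log_2\det L' .$$

It follows that the crosscap number, the tunnel number, the rank of the link group and the Heegaard genus of the double cover are bounded as well (Corollary 2.6). To our knowledge, these are the first such bounds that hold for all quasi-alternating knots in infinitely many determinants.

The result falls short of the conjectures in three ways. It does not give finiteness, even for prime determinants. The bound is quadratic rather than linear. For composite determinants it needs the coprimality hypothesis.

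The proof lifts the crossing to the double cover, as in [OS] and [LS]. Its main input is the description of L-space fillings by Rasmussen and Rasmussen [RR]. When one smoothing is the unknot, Lemma 2.4 below reduces to known facts about L-space knots, in particular Ni's fibering theorem [N]. The use of invariant fibers goes back to Tollefson, and the saddle surfaces in Lemma 2.5 are those of Hatcher and Thurston [HT].

## 2. Proof and Applications

Let $M$ be a compact connected oriented 3-manifold whose boundary is a torus, and write $M(s)$ for its Dehn filling along a slope $s$. Let $\mathcal L(M)$ be the set of slopes for which $M(s)$ is an L-space.

We need the results of [RR] only when $H_1(M)=\mathbb Z$ and the inclusion induces a surjection $\phi:H_1(\partial M)\to\mathbb Z$. Let $\lambda$ generate $\ker\phi$. Normalize the Alexander polynomial so that $\Delta_M\in\mathbb Z[t]$, $\Delta_M(0)\neq0$ and $\Delta_M(1)=1$. The Turaev torsion is
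$$\tau(M)=\frac{\Delta_M(t)}{1-t}=\sum_{j\ge0}c_jt^j .$$
Put
$$\mathcal D=\{x-y \;:\; x>y\ge0,\ c_x=0,\ c_y\ne0\}.$$

**Proposition 2.1** ([RR, Propositions 1.3 and 1.4, Theorem 1.6, Corollary 2.3]). *Suppose that $M$ is as above and has two distinct L-space slopes.*

1. *Every $c_j$ is $0$ or $1$.*
2. *If $\mathcal D\neq\emptyset$, then $\mathcal L(M)$ is a closed interval of slopes whose interior contains the slope of no class in $\phi^{-1}(\mathcal D)$.*
3. *If $M$ is irreducible with incompressible boundary, then a generator of $H_2(M,\partial M)$ has Thurston norm $\deg\Delta_M-1$, and $M$ fibers over the circle if and only if $\Delta_M$ is monic.*

Now let $L$, $a$ and $b$ be as in Theorem 1.3. Choose a small ball $B$ around the crossing, and let $B'$ be the complementary ball. From here on, $M$ denotes the double cover of $B'$ branched over the tangle $T=L\cap B'$, and $\iota$ denotes the covering involution.

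Slopes on $\partial M$ correspond to isotopy classes of pairs of disjoint arcs in $\partial B$ which join the four endpoints of $T$ in pairs. Closing $T$ with the arcs of slope $s$ gives a link $T(s)$ with $\Sigma(T(s))=M(s)$. These are exactly the links obtained by replacing the crossing with a rational tangle.

The slopes $\mu_0$, $\mu_\infty$ and $\mu$ which give $L_0$, $L_\infty$ and $L$ are pairwise at distance one. Orient them so that $\mu=\mu_0+\mu_\infty$. All three are L-space slopes by [OS, Proposition 3.3].

**Lemma 2.2.** *We have $H_1(M)=\mathbb Z$. For a suitable generator, $\phi(\mu_0)=a$ and $\phi(\mu_\infty)=b$. In particular, $\phi$ is onto, $\lambda=b\mu_0-a\mu_\infty$, and*
$$\det T(s)=|\phi(s)|=|\lambda\cdot s| .$$

*Proof.* Since $M$ has a filling with finite first homology, $H_1(M)=\mathbb Z\oplus A$ with $A$ finite. For the moment, let $\phi$ denote the map from $H_1(\partial M)$ to the free quotient. If $\phi(s)\neq0$, then
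$$|H_1(M(s))|=|A|\,|\phi(s)| .$$
So $|A|$ divides both $a$ and $b$, and $A=0$.

The equation $\det L=a+b$ now reads
$$|\phi(\mu_0)+\phi(\mu_\infty)|=|\phi(\mu_0)|+|\phi(\mu_\infty)| .$$
Thus the two values have the same sign, which we may take to be positive. The remaining assertions follow because $a$ and $b$ are coprime and $\mu_0,\mu_\infty$ is a basis of $H_1(\partial M)$. ∎

**Lemma 2.3.** *The manifold $M$ is irreducible.*

*Proof.* Suppose not. By the equivariant sphere theorem [KT2], there is an essential sphere $P\subset M$ which is either disjoint from $\iota P$ or equal to it. If $\iota$ preserves $P$ and exchanges its sides, replace $P$ by a nearby parallel copy. We may therefore assume that either $P\cap\iota P=\emptyset$, or $\iota$ acts on $P$ as a rotation.

In the first case, $P$ projects to a sphere disjoint from $T$, which bounds a ball in $B'$. This ball misses $T$, since otherwise $L$ would be split and have determinant zero. The ball lifts to a ball bounded by $P$, a contradiction.

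In the second case, $P$ projects to a sphere meeting $T$ twice. The ball it bounds in $B'$ defines a link $J$ which is a connected summand of each of $L$, $L_0$ and $L_\infty$. Then $\det J$ divides $a$ and $b$, so $\det J=1$ and $J$ is a knot. Write $L=J\# J'$.

Let $r$ denote the dimension of reduced Khovanov homology over $\mathbb Z/2$. It is multiplicative under connected sum and is never smaller than the determinant. By [MO], $r(L)=\det L$. Hence
$$\det J'=\det L=r(J)\,r(J')\ge r(J)\det J',$$
and $r(J)=1$. By [KM], $J$ is the unknot. The ball thus meets $T$ in an unknotted arc, and its double cover is a ball bounded by $P$. This is again a contradiction. ∎

The next lemma turns the determinant into a geometric bound.

**Lemma 2.4.** *The manifold $M$ fibers over the circle. The fiber $F$ has one boundary component, of slope $\lambda$, and its genus satisfies $g\le\lceil ab/2\rceil$.*

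*Proof.* If $\partial M$ is compressible, then $M$ is a solid torus by Lemma 2.3, and we take $F$ to be a meridian disk. So assume that $\partial M$ is incompressible.

By Proposition 2.1(1), the sequence $(c_j)$ consists of zeros and ones, and $c_0=1$. It is eventually equal to $\Delta_M(1)=1$. Therefore $\Delta_M=(1-t)\tau(M)$ is monic, and $M$ fibers by Proposition 2.1(3). Since $\phi$ is onto, the fiber has connected boundary, of slope $\lambda$. Its genus is positive because $\partial M$ is incompressible. Moreover,
$$2g-1=\deg\Delta_M-1=:x$$
is the largest index with $c_x=0$.

Suppose that $x>ab$. Choose $u$ with $1\le u\le b$ and $ua\equiv x\pmod b$. Then $x=ua+vb$ with $v\ge1$. Put
$$k=\gcd(u,v),\qquad s=\frac uk\,\mu_0+\frac vk\,\mu_\infty,\qquad h=\phi(s)=\frac xk .$$
The sequence $c_0,c_h,c_{2h},\dots,c_{kh}$ begins with $1$ and ends with $0$. So some term $1$ is followed by a term $0$, and $h\in\mathcal D$. By Proposition 2.1(2), $\mathcal L(M)$ is an interval and $s$ is not in its interior.

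On the other hand, this interval contains $\mu_0$ and $\mu_\infty$. It omits $\lambda$, because $M(\lambda)$ has infinite first homology. It therefore contains the arc of slopes from $\mu_0$ to $\mu_\infty$ which avoids $\lambda=b\mu_0-a\mu_\infty$. The interior of that arc consists of the positive combinations of $\mu_0$ and $\mu_\infty$, and $s$ is one of them.

This contradiction shows that $2g-1\le ab$, which is the required inequality. ∎

We now bring the fibration down to $S^3$. A *path of length $\ell$* is a sequence of slopes $s_0,\dots,s_\ell$ in which consecutive terms are at distance one.

**Lemma 2.5.** *If there is a path of length $\ell\ge1$ from $\lambda$ to $s$, then $T(s)$ has a free spanning surface with first Betti number $2g+\ell-1$.*

*Proof.* We build the surface first in $B'$ and then in $B$.

*The part in $B'$.* By Proposition 3.1 in the appendix, there are two disjoint $\iota$-invariant fibers $F_0$ and $F_1$. They cut $M$ into two copies of $F\times I$ which $\iota$ exchanges, and $\iota$ reverses the orientation of each $F_i$. In particular, the fixed set of $\iota$ lies in $F_0\cup F_1$.

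The involution acts on the circle $\partial F_i$ as a reflection. So its fixed set in $F_i$ consists of one arc and possibly some circles. The quotient $S_i=F_i/\iota$ is a connected surface embedded in $B'$. Its boundary consists of some components of $T$ together with one arc in $\partial B$. From
$$1-2g=\chi(F_i)=2\chi(S_i)-1$$
we get $\chi(S_i)=1-g$.

Thus $S_0\sqcup S_1$ is bounded by $T$ and the pair of arcs of slope $\lambda$. Cutting $B'$ along $S_0\sqcup S_1$ leaves a single copy of $F\times I$. In it, $\partial F\times I$ is the annulus obtained by cutting $\partial B$ along the two arcs.

*The part in $B$.* Let $\lambda=s_0,\dots,s_\ell=s$ be the path. Write
$$B=(S^2\times[0,\ell])\cup B'',$$
where $S^2\times\{0\}=\partial B$ and $B''$ is a ball. Let $A_j\subset S^2$ be the pair of arcs of slope $s_j$, drawn as straight arcs on the pillowcase. Position $T(s)$ so that its part in $B$ consists of four vertical strands together with $A_\ell\times\{\ell\}$.

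Since $s_{j-1}$ and $s_j$ are at distance one, $A_{j-1}\cup A_j$ is a simple closed curve. It divides $S^2$ into two squares $R_j$ and $D_j$. Let $S$ be the union of

- the surfaces $S_0$ and $S_1$;
- the strips $A_j\times\big([j-\tfrac12,\,j+\tfrac12]\cap[0,\ell]\big)$, for $0\le j\le\ell$;
- the saddles $R_j\times\{j-\tfrac12\}$, for $1\le j\le\ell$.

This is an embedded surface with boundary $T(s)$. Abstractly, it is obtained from $S_0\sqcup S_1$ by attaching $\ell$ bands, the first of which joins $S_0$ to $S_1$. So $S$ is connected and $\chi(S)=2(1-g)-\ell$. Hence $b_1(S)=2g+\ell-1$.

*Freeness.* Cut the exterior of $S$ along the $\ell$ disks $D_j\times\{j-\frac12\}$. There are three kinds of pieces.

- The outermost piece is $F\times I$ with a collar added along $\partial F\times I$. It is a handlebody of genus $2g$.
- Each of the $\ell-1$ middle pieces is the product of an interval with $S^2$ cut along two arcs. It is a solid torus.
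- The innermost piece is $B''$ with a collar added along an annulus in its boundary. It is a ball.

The exterior of $S$ is the boundary connected sum of these pieces, so it is a handlebody. ∎

**Proof of Theorem 1.3.** Write $L'=T(s)$ and $n=\det L'=|\lambda\cdot s|\ge1$. We claim that there is a path from $\lambda$ to $s$ of length $\ell\le1+\log_2n$, and we argue by induction on $n$.

If $n=1$, the two slopes are at distance one. If $n\ge2$, choose $s'$ with $|s\cdot s'|=1$. Adding a multiple of $s$ to $s'$, we can arrange that $|\lambda\cdot s'|\le n/2$. This number is nonzero, since otherwise $s'=\pm\lambda$ and $n=1$. Append $s$ to the path from $\lambda$ to $s'$ given by induction. This proves the claim.

Lemmas 2.4 and 2.5 now give
$$\beta(L')\le 2g+\ell-1\le 2\lceil ab/2\rceil+\log_2n. \qquad\blacksquare$$

**Proof of Theorem 1.2.** The knot $L$ is nontrivial, so it has a quasi-alternating crossing. The determinants $a$ and $b$ of the smoothings are positive and add up to the prime $p$, so they are coprime. The determinant of a knot is odd. Hence $ab$ is even and $ab\le(p^2-1)/4$. Now apply Theorem 1.3 with $L'=L$. ∎

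**Corollary 2.6.** *Let $L$ be a quasi-alternating knot of prime determinant $p$, and put $N=(p^2-1)/4+\lfloor\log_2p\rfloor$. Then:*

1. *the crosscap number of $L$ is at most $N+1$;*
2. *the tunnel number of $L$ is at most $N$;*
3. *the group of $L$ is generated by $N+1$ elements;*
4. *the Heegaard genus of $\Sigma(L)$ is at most $N$.*

*The same holds for the links $L'$ of Theorem 1.3, with $N=2\lceil ab/2\rceil+\lfloor\log_2\det L'\rfloor$.*

*Proof.* Let $S$ be a free spanning surface with $m=b_1(S)\le N$. Its exterior $H$ is a handlebody of genus $m$.

If $S$ is orientable, add a small half-twisted band. This proves (1).

Choose $m$ disjoint arcs which cut $S$ into a disk. The exterior of the union of the link and these arcs is $H$ with one 1-handle attached, the disk being its cocore. This is a handlebody of genus $m+1$, which proves (2). The link exterior is obtained from this handlebody by attaching 2-handles, which proves (3).

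Finally, the branched double cover is built by gluing two copies of $S^3$ cut along $S$. Each copy is homeomorphic to $H$, which proves (4). ∎

Part (3) gives an obstruction that can be tested on any diagram.

**Corollary 2.7.** *Let $L$ be a knot of prime determinant $p$, and let $N$ be as above. If the group of $L$ has more than $|G|^{N+1}$ homomorphisms to some finite group $G$, then $L$ is not quasi-alternating.*

**Remark 2.8.** A bound on $\beta$ does not by itself give finiteness. The Kanenobu knots, for instance, form an infinite family of determinant 25 with bounded tunnel number. In our setting, Lemma 2.4 bounds the genus of the fiber but not the monodromy. A bound on the monodromy is what is missing for Greene's conjecture in prime determinant.

When $a$ and $b$ have a common factor, $H_1(M)$ may have torsion and the fibering argument no longer applies. This leaves two questions.

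**Question 2.9.** Is $\beta(L)$ bounded in terms of $\det L$ for every quasi-alternating link $L$?

**Question 2.10.** Are there only finitely many irreducible manifolds $M$ with $H_1(M)=\mathbb Z$, two L-space fillings and a fiber of given genus? This is a special case of Question 3 in [RR].

## 3. Appendix: Invariant fibers

The following statement is a case of the known theory of involutions on fibered 3-manifolds. We derive it from standard results, keeping the notation of Section 2.

**Proposition 3.1.** *There are disjoint $\iota$-invariant surfaces $F_0,F_1\subset M$, each isotopic to $F$, which cut $M$ into two copies of $F\times I$. The involution exchanges these two copies and reverses the orientation of each $F_i$.*

*Proof.* The involution acts on $H_1(\partial M)$ by $-1$. Since $\phi$ is onto, it also acts on $H_1(M)=\mathbb Z$ by $-1$. So $\iota F$ is a fiber in the opposite homology class. As an unoriented surface it is isotopic to $F$.

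We may choose $F$ in its isotopy class so that $\iota F$ is equal to $F$ or disjoint from it. For $g=0$ this is the equivariant Dehn lemma. For $g\ge1$, take a least area representative with respect to an invariant triangulation. Least area incompressible surfaces which can be isotoped apart are disjoint or equal [JR].

If $\iota F=F$, then $\iota$ exchanges the sides of $F$, because it reverses the dual cohomology class. In that case we replace $F$ by a nearby parallel copy. So we may assume that $F\cap\iota F=\emptyset$.

Disjoint fibers are parallel [W], so $F\cup\iota F$ cuts $M$ into two products $P_0$ and $P_1$. Coorient both surfaces by the same generator of $H^1(M)$. The involution takes the positive side of $F$ to the negative side of $\iota F$, and these two sides lie in the same product. Hence $\iota$ preserves each $P_i$ and exchanges its ends.

By [KT1], an involution of $F\times[0,1]$ which exchanges the ends is conjugate to one of the form
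$$(x,t)\mapsto(r(x),1-t),$$
where $r$ is a homeomorphism of $F$ with $r^2=\mathrm{id}$. Use such a product structure on $P_i$, and let $F_i$ be its middle level. Since $\iota$ preserves the orientation of $M$, it reverses that of $F_i$.

Each of the two regions between $F_0$ and $F_1$ is the union of a half of $P_0$ and a half of $P_1$, so it is a product. The involution exchanges these regions. ∎

## References

[G] J. Greene, *Homologically thin, non-quasi-alternating links*, Math. Res. Lett. 17 (2010).

[GW] J. Greene and L. Watson, *Turaev torsion, definite 4-manifolds, and quasi-alternating knots*, Bull. Lond. Math. Soc. 45 (2013).

[HT] A. Hatcher and W. Thurston, *Incompressible surfaces in 2-bridge knot complements*, Invent. Math. 79 (1985).

[JR] W. Jaco and J. H. Rubinstein, *PL minimal surfaces in 3-manifolds*, J. Differential Geom. 27 (1988).

[KT1] P. K. Kim and J. L. Tollefson, *PL involutions of fibered 3-manifolds*, Trans. Amer. Math. Soc. 232 (1977).

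[KT2] P. K. Kim and J. L. Tollefson, *Splitting the PL involutions of nonprime 3-manifolds*, Michigan Math. J. 27 (1980).

[KM] P. Kronheimer and T. Mrowka, *Khovanov homology is an unknot-detector*, Publ. Math. IHÉS 113 (2011).

[LS] T. Lidman and S. Sivek, *Quasi-alternating links with small determinant*, Math. Proc. Cambridge Philos. Soc. 162 (2017).

[MO] C. Manolescu and P. Ozsváth, *On the Khovanov and knot Floer homologies of quasi-alternating links*, Proceedings of the Gökova Geometry-Topology Conference 2007.

[N] Y. Ni, *Knot Floer homology detects fibred knots*, Invent. Math. 170 (2007).

[OS] P. Ozsváth and Z. Szabó, *On the Heegaard Floer homology of branched double-covers*, Adv. Math. 194 (2005).

[Q] K. Qazaqzeh, *Jones polynomial versus determinant of quasi-alternating links*, arXiv:2208.02984.

[QAC] K. Qazaqzeh, A. Al-Rhayyel and N. Chbili, *On the Jones polynomial of quasi-alternating links, II*, arXiv:2308.01064.

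[QC] K. Qazaqzeh and N. Chbili, *A new obstruction of quasi-alternating links*, arXiv:1406.0279.

[QQJ] K. Qazaqzeh, B. Qublan and A. Jaradat, *A new property of quasi-alternating links*, arXiv:1205.4291.

[RR] J. Rasmussen and S. D. Rasmussen, *Floer simple manifolds and L-space intervals*, Adv. Math. 322 (2017); arXiv:1508.05900.

[T] M. Teragaito, *Quasi-alternating links and Q-polynomials*, arXiv:1406.3875.

[W] F. Waldhausen, *On irreducible 3-manifolds which are sufficiently large*, Ann. of Math. 87 (1968).
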